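\documentclass[prb,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Spinodal Decomposition in Thin Films: Rigorous Bounds on Lateral
Domain Growth in a Confined Binary Fluid Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on the coarsening of a binary fluid mixture (AB) in a slit
pore of width $D$. The fluid obeys the three-dimensional
Navier-Stokes-Cahn-Hilliard equations, with inertia. The walls may attract
either component and have a slip length $b$. Molecular dynamics simulations
of this geometry [S.~K. Das, S. Puri, J. Horbach, and K. Binder, Phys. Rev. E
{\bf 73}, 031604 (2006)] gave an effective growth exponent $2/3$, but left
the asymptotic growth law open.

We prove that the growth exponent is at most $2/3$ for perfectly slipping
walls, and at most $1/3$ for every finite $b$. These bounds refer to a time
average of the excess energy, which includes the kinetic energy when
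$b=\infty$. They are uniform in the lateral size and assume neither a
morphology nor dynamical scaling. For finite $b$, the layer-wise length
measured in simulations is also bounded by a multiple of $t^{1/2}$ at every
instant of the late stage, so a $t^{2/3}$ law cannot persist. If the pattern
has a single length scale, the exponents $2/3$ and $1/3$ bound this length
without time averaging. We further show that the normalized correlation
functions of all layers collapse onto one curve. Finally, we obtain the
$t^{2/3}$ bound for the particle system itself, with thermal fluctuations,
from one hypothesis on its equilibrium state.
\end{abstract}

\maketitle

\section{Introduction}

Coatings, lubricants and the active layers of organic devices are often made
from fluid mixtures which demix while confined to a thin film. The walls
usually prefer one component, so that phase separation competes with surface
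enrichment. This process is known as {\it surface-directed spinodal
decomposition} \cite{jones,pb,tanaka,review,zaidi}. Below the critical
temperature of the film, it leads to columnar domains which span the film and
grow laterally. This paper concerns the growth of their size $\ell(t)$ with
time $t$.

Das, Puri, Horbach and Binder (DPHB) \cite{dphb} studied this problem by
molecular dynamics (MD), for a Lennard-Jones (LJ) mixture between
structureless walls. Their data were compatible with $\ell\propto t^{2/3}$,
the law expected when inertia balances surface tension. They pointed out that
their domains were too small for this interpretation to be safe. The exponent
might be transient, or it might signal a new mechanism due to wetting. Other
confined fluids have since been simulated \cite{bucior,hore,winkler}. In
particular, Winkler {\it et al.} \cite{winkler} found exponents $2/3$ for slip
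walls and $1/3$ for stick walls in a colloid-polymer mixture. However, such
exponents are fitted over a limited range of times. The dimensional arguments
which support them assume dynamical scaling, and this can fail in
two-dimensional flows \cite{wy}.

Here we approach the problem through inequalities which every solution must
obey. This strategy is due to Kohn and Otto \cite{ko}, who treated diffusive
coarsening. It was extended to bulk fluids by Brenier, Otto and Seis
\cite{bos}, and by Otto, Seis and Slep\v{c}ev \cite{oss}. These works neglect
inertia, have no walls, and bound the hydrodynamic growth exponent by $1$. We
include both inertia and walls. Inertia lowers the bound to $2/3$, and any
wall friction lowers it to $1/3$. We are not aware of an earlier proof of
either bound for a confined mixture, or of the inertial bound in the bulk.

The paper is arranged in the following way. Section~II describes the
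two-phase equilibria of a film and recalls what is known about growth laws.
Section~III specifies the dynamical model and the observables. The results
are stated and proved in Sec.~IV. In Sec.~V, we summarize them and compare
them with simulations.

\section{Theoretical Background}

\subsection{Two-phase equilibria of a mixture in a slit pore}

The film occupies $0<z<D$. The lateral coordinates $\vec x$ are periodic with
period $L$. An overbar denotes the average over $z$, angular brackets denote
the average over $\vec x$, and
$\|u\|_p=\langle\overline{|u|^p}\rangle^{1/p}$. The order parameter
$\psi(\vec x,z)$ has the conserved mean
$\psi_0=\langle\overline\psi\rangle$.

A laterally uniform profile $\phi(z)$ has the Ginzburg-Landau free energy per
unit volume
\begin{equation}
g[\phi]=\overline{\frac{\kappa}{2}\phi'^2+f(\phi)+V(z)\phi}
+\frac{f_1(\phi(0))+f_2(\phi(D))}{D}\ .
\end{equation}
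Here $f(\phi)=f_0(\phi^2-1)^2/4$, and $\kappa,f_0>0$. The wall potential $V$
is any continuous function on $[0,D]$. The surface energies $f_{1,2}$ are
smooth and bounded below by $-{\rm const}\,(1+\phi^2)$. Thus the walls need
not be identical, and they may be partially or completely wet. Profiles are
taken from the space $H^1$ of functions with a square-integrable derivative.

We assume throughout that the quench ends in a two-phase region {\it of the
film}. This means that, for some chemical potential $\mu_*$, the functional
$g[\phi]-\mu_*\overline\phi$ has exactly two minimizers $\psi_{\rm A}(z)$ and
$\psi_{\rm B}(z)$, and that
\begin{equation}
\Delta=\overline{\psi_{\rm A}}-\overline{\psi_{\rm B}}>0\ ,\qquad
\psi_0=\overline{\psi_{\rm B}}+a\Delta\ ,\qquad 0<a<1\ .
\label{lever}
\end{equation}
We write $\theta=a(1-a)$ and $S=\theta\Delta^2$. Let $G[\phi]\ge0$ be
$g[\phi]-\mu_*\overline\phi$ minus its minimum value. Up to a constant, the
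free energy per unit volume of the film is
\begin{equation}
F=\langle e\rangle\ ,\qquad
e(\vec x)=\frac{\kappa}{2}\overline{|\nabla_\parallel\psi|^2}
+G[\psi(\vec x,\cdot)]\ .
\end{equation}
The density $e$ vanishes in either phase, enrichment layers included. Since
$\max\phi^2\le\epsilon\,\overline{\phi'^2}+C_\epsilon\overline{\phi^2}$ for
any $\epsilon>0$, there are constants $c_1,c_2>0$ with
\begin{equation}
G[\phi]\ge c_1\,\overline{\phi'^2+\phi^4}-c_2\ .
\label{coercive}
\end{equation}

We also need the cost of a lateral transition from $\psi_{\rm B}$ to a given
profile $\phi$:
\begin{equation}
h[\phi]=\inf\int_0^Y dy\left\{\frac{\kappa}{2}
\overline{(\partial_y\Phi)^2}+G[\Phi(y,\cdot)]\right\}\ .
\label{h}
\end{equation}
The infimum runs over all widths $Y$ and all fields $\Phi(y,z)$ with
$\Phi(0,\cdot)=\psi_{\rm B}$ and $\Phi(Y,\cdot)=\phi$. Then
$\gamma_D=h[\psi_{\rm A}]$ is the tension of an interface which spans the
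film. It contains the effects of the meniscus and of the contact lines. For
neutral walls, it equals the bulk tension $\gamma_{\rm AB}$. The use of such
a cost function goes back to the theory of sharp-interface limits
\cite{modica}. Here we apply it to entire profiles.

\subsection{Growth laws and bounds for bulk mixtures}

Three growth laws are expected in a bulk fluid of viscosity $\eta$ and mass
density $n$. Diffusion gives $\ell\propto t^{1/3}$ \cite{ls}. Viscous flow of
connected domains gives $\ell\propto\gamma_{\rm AB}t/\eta$ \cite{siggia}.
Inertial flow gives $\ell\propto(\gamma_{\rm AB}t^2/n)^{1/3}$
\cite{furukawa}. The last law has been seen in lattice Boltzmann simulations
\cite{kendon}, although it has been argued that it must eventually give way
to slower growth \cite{ge}.

None of these laws can hold for all initial states, because there are
stationary patterns which do not coarsen. Only upper bounds on growth can be
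universal. Kohn and Otto \cite{ko} measured the domain size by the inverse of
the energy density, and combined two inequalities. The first states that a
configuration of low energy has structure on large scales. The second states
that the creation of such structure requires dissipation. It follows that, in
a time-averaged sense, the energy of the Cahn-Hilliard model with constant
mobility decays no faster than $t^{-1/3}$. With Stokes flow, the
corresponding rate is $t^{-1}$ \cite{bos,oss}. The method has also been
applied to droplets of a single liquid on a substrate \cite{ors}.

We keep this two-step structure. In place of the transport distances of
Refs.~\cite{bos,oss}, we use the equal-time correlation function. One
estimate then covers diffusion, viscosity, inertia and wall friction, and
connects the bounds to the length measured in simulations.

\section{Model and Analytical Methods}

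We consider model H \cite{hh} without noise:
\begin{eqnarray}
\partial_t\psi+\vec v\cdot\nabla\psi&=&M\nabla^2\mu\ ,\qquad
\mu=-\kappa\nabla^2\psi+f'(\psi)+V(z)\ ,\label{ch}\\
n(\partial_t\vec v+\vec v\cdot\nabla\vec v)&=&-\nabla P+\eta\nabla^2\vec v
-\psi\nabla\mu\ ,\qquad\nabla\cdot\vec v=0\ .\label{ns}
\end{eqnarray}
The boundary conditions at $z=0$ are
\begin{equation}
v_z=0\ ,\qquad\partial_z\mu=0\ ,\qquad\kappa\,\partial_z\psi=f_1'(\psi)\ ,
\qquad\vec v_\parallel=b\,\partial_z\vec v_\parallel\ .
\label{bc}
\end{equation}
At $z=D$, we replace $\partial_z$ by $-\partial_z$ and $f_1$ by $f_2$. Stick
walls have $b=0$. The walls of DPHB exert no tangential force, and correspond
to $b=\infty$. We consider smooth solutions, and make no lubrication or
sharp-interface approximation.

Let $K=n\|\vec v\|_2^2/2$ be the kinetic energy density, and $E=F+K$ the
excess energy density. We multiply Eq.~(\ref{ch}) by $\mu$ and
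Eq.~(\ref{ns}) by $\vec v$, and integrate by parts. The coupling terms
cancel, leaving
\begin{equation}
-\frac{dE}{dt}=W\equiv M\|\nabla\mu\|_2^2+\eta\|\nabla\vec v\|_2^2
+\frac{\eta}{bD}\sum_{z=0,D}\langle|\vec v_\parallel|^2\rangle\ .
\label{energy}
\end{equation}
The last term is absent for $b=0$ and $b=\infty$. Since $F(t)\le E(0)$,
Eq.~(\ref{coercive}) provides a constant $\Psi$, fixed by $E(0)$ and the
static parameters, such that
\begin{equation}
\|\psi-\psi_0\|_4\le\Psi\qquad\mbox{for all }t\ .
\end{equation}

Wall friction enters through the lowest eigenvalue $q^2$ of $-\partial_z^2$
with the slip condition. The eigenfunction is $\cos q(z-D/2)$, where
$q\tan(qD/2)=1/b$ and $0\le q\le\pi/D$. The component $v_z$ vanishes at the
walls, so its lowest eigenvalue is $\pi^2/D^2\ge q^2$. The variational
principle for these eigenvalues gives
\begin{equation}
W\ge\alpha\|\vec v\|_2^2\ ,\qquad\alpha=\eta q^2\ .
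\label{friction}
\end{equation}
With $y=qD/2$, we have $q^{-2}-bD/2=D^2(1-y\cot y)/(4y^2)$. The function
$(1-y\cot y)/y^2$ has positive Taylor coefficients, and increases from $1/3$
to $4/\pi^2$ on $(0,\pi/2)$. Hence
\begin{equation}
\frac{D^2}{12}+\frac{bD}{2}\le\frac{\eta}{\alpha}\le
\frac{D^2}{\pi^2}+\frac{bD}{2}\ .
\label{alpha}
\end{equation}
For $b=\infty$, we set $1/\alpha=\infty$.

Our observables are those of DPHB, evaluated for a single run. The depth
profile is $\psi_{\rm av}(z,t)=\langle\psi\rangle$, and the layer-wise
correlation function is
\begin{equation}
C(\vec\rho,z,t)=\langle\psi(\vec x,z,t)\psi(\vec x+\vec\rho,z,t)\rangle
-\psi_{\rm av}(z,t)^2\ .
\end{equation}
The layer-wise length $\ell(z,t)$ is the smallest $|\vec\rho|$ at which the
circular average of $C$ equals $C(0,z,t)/2$.

We also introduce the column composition $m=\overline\psi-\psi_0$, its
correlation function
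$C_m(\vec\rho)=\langle m(\vec x)m(\vec x+\vec\rho)\rangle$, and the Gaussian
$w_R(\vec\rho)=(2\pi R^2)^{-1}e^{-\rho^2/2R^2}$. The amount of segregation on
scales larger than $R$ is measured by
\begin{equation}
Q_R=\int d\vec\rho\;w_R(\vec\rho)\,C_m(\vec\rho)
=\sum_{\vec k}e^{-k^2R^2/2}\,|m_{\vec k}|^2\ ,
\end{equation}
which decreases with $R$. Let $R_0$ be a scale beyond which the initial state
is well mixed:
\begin{equation}
Q_R(0)\le S/12\qquad\mbox{for }R\ge R_0\ .
\label{initial}
\end{equation}
For a nearly homogeneous initial state, one can take $R_0=0$. The constants
below depend on the initial state only through $E(0)$ and $R_0$. None of them
depends on $L$.

\section{Analytical Results}

\subsection{Depth profiles and layer-wise correlation functions}

We first determine the structure of any configuration with small $F$. Let
$d(z)=\psi_{\rm A}(z)-\psi_{\rm B}(z)$. We will show that $\gamma_D>0$, that
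$d(z)>0$ on $[0,D]$, and that each configuration has a function
$c(\vec\rho)$, independent of $z$, for which
\begin{eqnarray}
&&\psi_{\rm av}(z)=a\psi_{\rm A}(z)+(1-a)\psi_{\rm B}(z)+o(1)\ ,
\label{profile}\\
&&C(\vec\rho,z)=\theta\,d(z)^2c(\vec\rho)+o(1)\ ,\qquad
C_m(\vec\rho)=S\,c(\vec\rho)+o(1)\ ,\label{collapse}\\
&&|c(\vec\rho)|\le c(0)=1+o(1)\ ,\qquad
c(0)-c(\vec\rho)\le\frac{|\vec\rho|\,F}{2\theta\gamma_D}\ .\label{porod}
\end{eqnarray}
Here $o(1)$ vanishes as $F\to0$, uniformly in $z$, $\vec\rho$, $L$ and the
configuration. Thus the depth profile tends to a fixed limit, and
$C(\vec\rho,z)/C(0,z)$ becomes the same in all layers, including those at the
walls.

The proof rests on a compactness property: if $G[\phi_j]\to0$, a subsequence
converges in $H^1$ to $\psi_{\rm A}$ or $\psi_{\rm B}$. Indeed, by
Eq.~(\ref{coercive}), a subsequence converges uniformly and weakly in $H^1$.
All terms of $G$ other than the gradient term then converge, and the gradient
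term is lower semicontinuous. The limit therefore has $G=0$. This forces the
gradient term to converge too, so the convergence in $H^1$ is strong.

It follows that $G\ge G_0>0$ whenever $\overline\phi$ lies in the middle
third of $[\overline{\psi_{\rm B}},\overline{\psi_{\rm A}}]$. The integrand
in Eq.~(\ref{h}) is at least $\sqrt{2\kappa G}\,|\partial_y\overline\Phi|$.
Hence $\gamma_D\ge\sqrt{2\kappa G_0}\,\Delta/3>0$.

Next, we have
$G[\max(\psi_{\rm A},\psi_{\rm B})]+G[\min(\psi_{\rm A},\psi_{\rm B})]
=G[\psi_{\rm A}]+G[\psi_{\rm B}]=0$. The maximum is thus a minimizer with
mean at least $\overline{\psi_{\rm A}}$, so it equals $\psi_{\rm A}$, and
$d\ge0$. Suppose that $d(z_0)=0$. Then $d'(z_0)=0$, either because $z_0$ is
an interior minimum, or because both profiles obey the third condition in
Eq.~(\ref{bc}). Both profiles solve $\kappa\phi''=f'(\phi)+V-\mu_*$, so they
would coincide. Therefore $d>0$.

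We now attach to each profile the phase label
$\chi[\phi]=\min\{1,h[\phi]/\gamma_D\}$. Transition layers can be joined end
to end and reversed. Hence $|h[\phi_1]-h[\phi_2]|$ is at most the cost of any
layer which connects $\phi_1$ and $\phi_2$. A linear interpolation of optimal
width costs at most
$[2\kappa\,G_{\max}\,\overline{(\phi_1-\phi_2)^2}]^{1/2}$, where $G_{\max}$
is the maximum of $G$ along it. Thus $\chi$ is continuous on $H^1$, with
$\chi[\psi_{\rm B}]=0$ and $\chi[\psi_{\rm A}]=1$. For each $\epsilon>0$,
there is then a constant $C_\epsilon$ such that
\begin{equation}
\max_z|\phi-\psi_{\rm B}-\chi d|^2+\chi(1-\chi)\le
\epsilon+C_\epsilon G[\phi]\ .
\label{twostate}
\end{equation}
To see this, note that by compactness the left side is below $\epsilon$ when
$G$ is below some positive threshold. Above that threshold,
Eq.~(\ref{coercive}) bounds it by ${\rm const}\,(1+G)\le C_\epsilon G$.

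For a configuration of the film, put
$\chi(\vec x)=\chi[\psi(\vec x,\cdot)]$ and write
$\psi=\psi_{\rm B}(z)+\chi(\vec x)d(z)+r$. The lateral average of
Eq.~(\ref{twostate}) gives
\begin{equation}
\langle\max_z r^2\rangle+\langle\chi(1-\chi)\rangle\le
\inf_\epsilon\,(\epsilon+C_\epsilon F)=o(1)\ .
\end{equation}
Equation~(\ref{lever}) now yields $\langle\chi\rangle=a+o(1)$, which proves
Eq.~(\ref{profile}). We define $\theta c(\vec\rho)$ as the covariance of
$\chi(\vec x)$ and $\chi(\vec x+\vec\rho)$. Equation~(\ref{collapse}) follows
on applying the Cauchy-Schwarz inequality to the terms containing $r$.
Further, $\theta c(0)=\langle\chi\rangle(1-\langle\chi\rangle)
-\langle\chi(1-\chi)\rangle=\theta+o(1)$.

Finally, the field $\psi$ above the segment from $\vec x$ to
$\vec x+\vec\rho$ is itself a transition layer. Its cost is at most the
integral of $e$ along the segment. Since $0\le\chi\le1$, we obtain
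\begin{equation}
2\theta[c(0)-c(\vec\rho)]
=\langle[\chi(\vec x+\vec\rho)-\chi(\vec x)]^2\rangle
\le\langle|\chi(\vec x+\vec\rho)-\chi(\vec x)|\rangle
\le\frac{|\vec\rho|F}{\gamma_D}\ .
\end{equation}
This completes the proof of Eqs.~(\ref{profile})-(\ref{porod}).

We will use the following consequence. There is a constant $F_0>0$, fixed by
the static parameters, such that for $F\le F_0$,
\begin{equation}
Q_R\ge\frac S3\qquad\mbox{if}\quad R\le\frac{\theta\gamma_D}{F}
\quad\mbox{or}\quad R\le\frac{\ell(z)}{3}\ \mbox{ for some }z\ .
\label{static}
\end{equation}
In the first case, $\int|\vec\rho|\,w_R=R\sqrt{\pi/2}$ and
Eq.~(\ref{porod}) give $Q_R/S\ge1-\sqrt{\pi/8}-o(1)$, where
$1-\sqrt{\pi/8}>0.37$. In the second case, the circular average of $c$ is at
least $1/2-o(1)$ for $|\vec\rho|\le3R$, and at least $-1-o(1)$ elsewhere. The
outer region has Gaussian weight $e^{-9/2}$. Hence
$Q_R/S\ge(1-3e^{-9/2})/2-o(1)$, where $(1-3e^{-9/2})/2>0.48$. We refer to
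times with $F(t)\le F_0$ as the {\it late stage}.

\subsection{Rate at which lateral correlations build up}

The dynamical estimate involves a weighted time average and an effective
mobility:
\begin{equation}
\widetilde E(t)=\frac{3}{4t^{3/4}}\int_0^t\frac{E(s)}{s^{1/4}}\,ds\ ,\qquad
{\cal M}(R,t)=\frac{M}{\Psi^2}
+\min\left\{\frac{R^2}{\eta},\frac{t}{n},\frac1\alpha\right\}\ .
\end{equation}
This average preserves every power law $t^{-\varphi}$ with $\varphi<3/4$, up
to a constant factor. We claim that, for all $R\ge D$ and $t>0$,
\begin{equation}
[Q_R(t)-Q_R(0)]^2\le16\pi\Psi^4\,\frac{t\,\widetilde E(t)}{R^2}\,
{\cal M}(R,t)\ .
\label{speed}
\end{equation}
Any instant may be chosen as the origin of time.

To prove this, we average Eq.~(\ref{ch}) over $z$. The walls are impermeable,
so $\partial_tm=-\nabla_\parallel\cdot\vec J$, with
$\vec J=\overline{(\psi-\psi_0)\vec v_\parallel}
-M\nabla_\parallel\overline\mu$. Denoting lateral convolution by $*$, we have
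$Q_R=\langle m\,(w_R*m)\rangle$, and therefore
\begin{equation}
\frac{dQ_R}{dt}=2\langle\vec J\cdot(\nabla w_R*m)\rangle\ .
\label{dQ}
\end{equation}
The Gaussian satisfies $\int|\nabla w_R|=\sqrt{\pi/2}/R$ and
$\int|\vec\rho|\,|\nabla w_R|=2$. As $\|m\|_2\le\|m\|_4\le\Psi$, Young's
inequality gives $\|\nabla w_R*m\|_p\le\sqrt{\pi/2}\,\Psi/R$ for $p=2,4$. By
H\"older's inequality, the diffusive and advective parts of Eq.~(\ref{dQ})
are bounded in magnitude by
\begin{equation}
\frac{\sqrt{2\pi}}{R}\,\Psi M\|\nabla\mu\|_2\qquad\mbox{and}\qquad
\frac{\sqrt{2\pi}}{R}\,\Psi^2\|\vec v_\parallel\|_2\ ,
\label{parts}
\end{equation}
respectively.

The advective part has a second bound, because a uniform flow does not change
$Q_R$. Write $\vec v_\parallel=\vec u+\vec u\,'$, where
$\vec u=\overline{\vec v_\parallel}$. The Poincar\'e inequality gives
$\|\vec u\,'\|_2\le(D/\pi)\|\partial_z\vec v\|_2$. Estimating as in
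Eq.~(\ref{parts}), we find that $\vec u\,'$ contributes at most
$\sqrt{2/\pi}\,\Psi^2\|\partial_z\vec v\|_2$ for $R\ge D$. Since $\nabla w_R$
is odd, the contribution of $\vec u$ equals
\begin{equation}
\int d\vec\rho\;\nabla w_R(\vec\rho)\cdot\big\langle
[\vec u(\vec x+\vec\rho)-\vec u(\vec x)]\,
m(\vec x+\vec\rho)\,m(\vec x)\big\rangle\ .
\end{equation}
This rearrangement is familiar from the theory of scalar transport
\cite{yaglom}. The velocity increment has norm at most
$|\vec\rho|\,\|\nabla_\parallel\vec v\|_2$, so the integral is at most
$2\Psi^2\|\nabla_\parallel\vec v\|_2$ in magnitude. Because $4+2/\pi<2\pi$,
the two contributions add up to at most
$\sqrt{2\pi}\,\Psi^2\|\nabla\vec v\|_2$.

We combine these bounds with Eqs.~(\ref{energy}) and (\ref{friction}), and
with $K\le E$:
\begin{equation}
\left|\frac{dQ_R}{dt}\right|\le\frac{\sqrt{2\pi}\,\Psi^2}{R}\left[
\frac{\sqrt{MW}}{\Psi}+\min\left\{R\sqrt{\frac W\eta},
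\sqrt{\frac{2E}{n}},\sqrt{\frac W\alpha}\right\}\right]\ .
\label{rate}
\end{equation}
It remains to integrate over time. From $\int_s^tW\le E(s)$, an exchange of
integrations gives $\int_0^ts^{3/4}W\,ds\le t^{3/4}\widetilde E$. Hence
\begin{equation}
\int_0^t\sqrt W\,ds\le\left(\int_0^ts^{-3/4}ds\right)^{1/2}
\left(\int_0^ts^{3/4}W\,ds\right)^{1/2}\le2\,(t\widetilde E)^{1/2}\ .
\end{equation}
Since $E$ does not increase, we also have
\begin{equation}
E(0)\ge\widetilde E(t)=\int_0^1E(ty^{4/3})\,dy\ge\int_0^1E(ty)\,dy\ge E(t)\ .
\label{order}
\end{equation}
It follows that $\int_0^t\sqrt{2E/n}\,ds\le t\,(2\widetilde E/n)^{1/2}
\le2\,(t\widetilde E)^{1/2}(t/n)^{1/2}$. We now integrate Eq.~(\ref{rate})
with each of the three entries of the minimum in turn. Squaring, and using
$(X+Y)^2\le2X^2+2Y^2$, we arrive at Eq.~(\ref{speed}).

In particular, suppose that $Q_R$ rises from at most $S/12$ to at least $S/3$
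in a time $t$. Then
\begin{equation}
R^2\le\frac{\beta}{\theta}\,t\,\widetilde E(t)\,{\cal M}(R,t)\ ,\qquad
\beta=\frac{256\pi\,\theta\,\Psi^4}{S^2}\ .
\label{key}
\end{equation}

\subsection{Bounds on the growth law}

We define the length
\begin{equation}
{\cal L}(t)=\left(\frac{\beta\gamma_DM}{\Psi^2}\,t\right)^{1/3}
+\min\left\{\frac{\beta\gamma_D}{\eta}\,t\ ,\
\left(\frac{\beta\gamma_D}{n}\right)^{1/3}t^{2/3}\ ,\
\left(\frac{\beta\gamma_D}{\alpha}\right)^{1/3}t^{1/3}\right\}\ .
\label{L}
\end{equation}
Its four terms describe diffusion, viscous flow, inertial flow and flow
limited by wall friction. Let $\ell_0=\max\{D,R_0,\theta\gamma_D/F_0\}$. Our
central result is that every solution satisfies, for all $t>0$,
\begin{equation}
\widetilde E(t)\ge\frac{\theta\gamma_D}{\max\{\ell_0,{\cal L}(t)\}}\ .
\label{main}
\end{equation}

For the proof, put $R=\theta\gamma_D/\widetilde E(t)$. We may assume that
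$R>\ell_0$. By Eq.~(\ref{order}), $F(t)\le\theta\gamma_D/R\le F_0$, so
Eq.~(\ref{static}) gives $Q_R(t)\ge S/3$. Equation~(\ref{initial}) gives
$Q_R(0)\le S/12$. Therefore Eq.~(\ref{key}) applies, and reads
\begin{equation}
R^3\le\beta\gamma_D\,t\,{\cal M}(R,t)\ .
\label{cubic}
\end{equation}
For $X,Y\ge0$, each of the inequalities $R^3\le X^3+YR^2$ and
$R^3\le X^3+Y^3$ implies $R\le X+Y$. Hence $R\le{\cal L}(t)$, which proves
Eq.~(\ref{main}).

To translate this into a growth exponent, suppose that
$E\le{\rm const}\times t^{-\varphi}$ up to a time which diverges with $L$,
with a constant independent of $L$. Then $\widetilde E=O(t^{-\varphi'})$ for
every $\varphi'\le\varphi$ below $3/4$. As ${\cal L}=O(t^{2/3})$, we conclude
that
\begin{equation}
\varphi\le2/3\qquad\mbox{for all walls}\ .
\end{equation}
The free energy $F$ alone can decay with a larger exponent only if $K/F$ is
unbounded. The same conclusion holds in the bulk. For $d=2$, we take neutral
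walls, $b=\infty$ and $z$-independent fields. For $d=3$, we drop $z$ and let
$\vec x$ have three components, which changes only the Gaussian moments and
the numerical constants.

For finite $b$, the kinetic energy can be eliminated. Let $\tau=n/\alpha$.
Equation~(\ref{friction}) gives $K\le\tau W/2$. We use $K\le E(0)$ for
$s<\tau$, and $s^{-1/4}K\le\tau^{3/4}W/2$ for $s>\tau$. This yields
$\widetilde K\le(11/8)E(0)(\tau/t)^{3/4}$, so that
\begin{equation}
\widetilde F(t)\ge\frac{\theta\gamma_D}{\max\{\ell_0,{\cal L}(t)\}}
-\frac{11}{8}\,E(0)\left(\frac\tau t\right)^{3/4}\ .
\label{mainF}
\end{equation}
Now ${\cal L}=O(t^{1/3})$, and the last term is negligible at late times.
Thus the decay exponent of $F$ itself obeys
\begin{equation}
\varphi\le1/3\qquad\mbox{for every finite slip length}\ .
\end{equation}

Next, we consider the layer-wise length. For finite $b$, at every instant of
the late stage and for every $z$,
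\begin{equation}
\ell(z,t)\le3\max\left\{D,\ R_0,\ \left[\frac{\beta E(0)}{\theta}
\left(\frac{M}{\Psi^2}+\frac1\alpha\right)t\right]^{1/2}\right\}\ .
\label{half}
\end{equation}
Indeed, if $R=\ell(z,t)/3$ exceeds $D$ and $R_0$, then
Eqs.~(\ref{initial}) and (\ref{static}) allow us to use Eq.~(\ref{key}), with
$\widetilde E\le E(0)$. Equation~(\ref{half}) involves neither a time average
nor a scaling assumption. It excludes an asymptotic law
$\ell(z,t)\propto t^{2/3}$ in the presence of any wall friction.

The full bound ${\cal L}(t)$ applies to $\ell(z,t)$ if the pattern has a
single length scale. Let $\ell_E(t)=\theta\gamma_D/E(t)$. The precise
hypothesis is that, for some constant $\Lambda>1$ and at all times
considered,
\begin{equation}
Q_R(t)\le S/12\qquad\mbox{for }R=\Lambda\,\ell_E(t)\ .
\label{single}
\end{equation}
This says that correlations extend no further than a fixed multiple of
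$\ell_E$. It does not require a time-independent scaling function. Under this
hypothesis, at every instant of the late stage,
\begin{equation}
\ell(z,t)\le3\Lambda^2\max\{\ell_0,\ \ell_E(0),\ {\cal L}(t)\}\ .
\label{pointwise}
\end{equation}
To see this, put $R=\ell_E(t)$, and suppose that
$R>\max\{\ell_0,\Lambda\ell_E(0)\}$. By continuity, $\ell_E(t_1)=R/\Lambda$
at some time $t_1<t$. Then $Q_R(t_1)\le S/12$ and $Q_R(t)\ge S/3$, while
$E\le\Lambda\theta\gamma_D/R$ between these times. We apply Eq.~(\ref{key})
with the origin of time at $t_1$, and use $t-t_1\le t$. The result is
Eq.~(\ref{cubic}) with $\beta$ replaced by $\Lambda\beta$, so
$R\le\Lambda{\cal L}(t)$. In all cases, therefore,
$\ell_E(t)\le\Lambda\max\{\ell_0,\ell_E(0),{\cal L}(t)\}$. Finally,
$\ell(z,t)<3\Lambda\ell_E(t)$, since otherwise Eqs.~(\ref{static}) and
(\ref{single}) would contradict each other.

\subsection{Extension to the particle model}

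The inertial bound uses little more than the fact that moving matter carries
kinetic energy. It therefore has a counterpart for particles, with thermal
fluctuations included. Consider $N$ particles of unit mass in a slit of
volume $\Omega=N/n$. They carry labels $s_i=\pm1$, with mean $\psi_0$. The
interactions are arbitrary, and may be the LJ and wall potentials of DPHB. We
require only that $d\vec r_i/dt=\vec v_i$, with finite mean kinetic energy.
Any thermostat may act on the velocities.

Let $p_t$ be the distribution of the positions in an ensemble of runs, and
let $[\,\cdot\,]_t$ denote the ensemble average. Let $p_{\rm eq}$ be the
Gibbs distribution at the quench temperature $T$ (with $k_B=1$). We write
$\vec u_i$ for the mean of $\vec v_i$ at given positions of all particles.
The analog of $E$ is
\begin{equation}
{\cal E}(t)=\frac{T}{\Omega}H_t
+\frac{1}{2\Omega}\sum_i\left[\,|\vec u_i|^2\right]_t\ ,\qquad
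H_t=\int p_t\ln\frac{p_t}{p_{\rm eq}}\ .
\end{equation}
The two terms are the excess configurational free energy and the kinetic
energy of the mean drift. Both vanish in equilibrium. We measure lateral
segregation by
\begin{equation}
Z_R=\Big\langle\Big|\frac{L^2}{N}\sum_is_i\,w_R(\vec x-\vec x_i)-\psi_0
\Big|\Big\rangle\ ,
\end{equation}
where $w_R$ is summed over periodic images.

In place of Eq.~(\ref{static}), we {\it assume} that there are positive
constants $\zeta,\gamma_*,\ell_*,c_*$, independent of $L$, such that
\begin{equation}
p_{\rm eq}(Z_R\le\zeta)\le\exp\left(-\frac{\gamma_*\Omega}{TR}\right)
\qquad\mbox{for }\ell_*\le R\le c_*L\ .
\label{ld}
\end{equation}
This hypothesis concerns equilibrium only. It states that suppressing
demixing on the scale $R$ costs an interfacial free energy of order
$\Omega/R$. It is expected in the two-phase region, but we have not proved it
for the LJ mixture. We take the initial state to be mixed,
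$[Z_R]_0\le\zeta/4$ for $R\ge\ell_*$, and $L$ so large that
$4Tc_*L\le\gamma_*\Omega$. Then
\begin{equation}
\frac1t\int_0^t{\cal E}(s)\,ds\ge
\frac18\,(n\zeta^2\gamma_*^2)^{1/3}\,t^{-2/3}
\label{particles}
\end{equation}
for all $t$ such that $R=2(\gamma_*t^2/n\zeta^2)^{1/3}$ lies between $\ell_*$
and $c_*L$.

For the proof, we first bound the rate of change of $[Z_R]_t$, in the spirit
of speed limits for macroscopic transport \cite{hamazaki}. A directional
derivative of $w_R$ has absolute integral $\sqrt{2/\pi}/R$. Therefore
$|\partial Z_R/\partial\vec r_i|\le1/(NR)$. (To ensure differentiability, one
can replace $|u|$ by $\sqrt{u^2+\epsilon^2}$ in $Z_R$, and let
$\epsilon\to0$ after integrating over time.) Since $Z_R$ depends only on the
positions,
\begin{equation}
\left|\frac{d}{dt}[Z_R]_t\right|
=\Big|\sum_i\Big[\vec u_i\cdot\frac{\partial Z_R}{\partial\vec r_i}\Big]_t
\Big|\le\frac1R\sqrt{\frac{2{\cal E}}{n}}\ .
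\label{dZ}
\end{equation}

The right side of Eq.~(\ref{particles}) equals $\gamma_*/(4R)$. Suppose that
the time average is smaller. Then ${\cal E}(t')<\gamma_*/(4R)$ at some
$t'\le t$. For any event $U$, the entropy inequality \cite{kl} states that
$p_{t'}(U)\ln[1/p_{\rm eq}(U)]\le H_{t'}+\ln2$. With Eq.~(\ref{ld}), it gives
\begin{equation}
p_{t'}(Z_R\le\zeta)\le\frac{R\,{\cal E}(t')}{\gamma_*}
+\frac{TR\ln2}{\gamma_*\Omega}\le\frac12\ .
\end{equation}
Hence $[Z_R]_{t'}\ge\zeta/2$. Integrating Eq.~(\ref{dZ}) and using the
Cauchy-Schwarz inequality, we find
\begin{equation}
\frac\zeta4\le\frac1R\int_0^t\sqrt{\frac{2{\cal E}}{n}}\,ds
<t\left(\frac{\gamma_*}{2nR^3}\right)^{1/2}=\frac\zeta4\ .
\end{equation}
This contradiction proves Eq.~(\ref{particles}).

\section{Summary and Discussion}

We have bounded the lateral coarsening of a binary fluid in a slit pore,
starting from the three-dimensional equations of motion.
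Equations~(\ref{main}), (\ref{mainF}) and (\ref{half}) apply to any quench
into a two-phase region of the film. Equation~(\ref{pointwise}) requires a
single length scale in addition. Equation~(\ref{particles}) applies to the
particle model, given the equilibrium hypothesis in Eq.~(\ref{ld}).

These results restrict the possibilities left open by DPHB. The surface
fields enter the bounds only through constants such as $\gamma_D$, $\Delta$
and $F_0$. Therefore no interplay of wetting and phase separation, including
flow through the enrichment layers, can sustain an energy decay faster than
$t^{-2/3}$. In particular, linear growth of $\ell_E$ can only be transient.
Further, the exponent $2/3$ can be asymptotic only if the walls are perfectly
slipping. The two limits $2/3$ and $1/3$ coincide with the exponents observed
for slip and stick walls \cite{dphb,winkler}. This suggests that they are
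optimal, but we have not proved that they are attained.

The inertial and frictional terms in Eq.~(\ref{L}) cross at the time
\begin{equation}
\tau=\frac n\alpha\simeq\frac{nD(D+6b)}{12\eta}\ ,
\end{equation}
which does not depend on $\beta$. By Eq.~(\ref{alpha}), the approximation is
accurate to within a factor $12/\pi^2$. The fluid of DPHB has $n=1$ and
$\eta\simeq7$, and their films have accessible widths $6$, $11$ and $21$.
Stick walls would give $\tau\simeq4$, $12$ and $44$ in their time unit
$t_0=1/\sqrt{48}$, whereas their growth data extend to $8000\,t_0$. For
$\tau$ to exceed this time, $b$ must be of order $10^3$ particle diameters.
Thus an inertial regime seen with structureless walls should not be expected
to carry over to ordinary pores of the same width.

The numerical constants are generous. For example, $\beta=64\pi$ when
$a=1/2$, $\Delta=2$ and $\Psi=1$. The bounds therefore constrain the
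asymptotic behavior, and do not identify the mechanism which operates in the
time window of the MD runs. The viscous term in Eq.~(\ref{L}) is informative
mainly in Eq.~(\ref{pointwise}), because $\widetilde E$ cannot decay faster
than $t^{-3/4}$. Also, the bounds for finite $b$ have been proved only
without thermal noise.

Two checks by simulation suggest themselves. The first is to vary the wall
friction at fixed surface fields, and to test whether $t^{2/3}$ growth ends
at a time proportional to $\tau$. The second is to compare the late-stage
profiles and correlation amplitudes with Eqs.~(\ref{profile}) and
(\ref{collapse}), which contain no adjustable parameters once the two
equilibrium profiles are known.

\end{document}
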